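\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{setting}[lemma]{Setting}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
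\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\pinch}{\frac{K_{\min}}{K_{\max}}}

\title{Sectional Curvature Pinching of Nilmanifolds of Arbitrary Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tatsuno proved that the pinching constant $K_{\min}/K_{\max}$ of a 2-step nilmanifold lies between $-3$ and $-\frac32$. We obtain dimension-free bounds for every step. If a nilpotent Lie group has step $k\geq2$ and its commutator subgroup has step $s$, then the pinching constant of each left-invariant metric lies between $-250s^3k$ and $-1/(500s^2\lceil\log_2k\rceil)$. For every fixed $s$, both bounds have the optimal order in $k$. Every negative number is the pinching constant of a nilmanifold, and both 2-step bounds fail already in dimension four. For 2-step nilmanifolds, we replace the upper bound $-\frac32$ by the optimal function of $\mathrm{scal}/K_{\min}$. In particular, the pinching constant equals $-3$ whenever Tatsuno's invariant $\cC$ is at most $\frac32$. This threshold is optimal in each dimension $n\geq6$; the earlier one was of order $n^{-4}$.
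\end{abstract}

\maketitle

\subsubsection*{Keywords}
Nilpotent Lie Groups; Pinching; Mixed Curvature; Nilpotent Operators; Rigidity

\subsubsection*{Mathematics Subject Classification} 53C20, 53C30, 22E25, 15A60

\section{Introduction}

A pinching theorem relates the structure of a Riemannian manifold to the ratio of the extreme values $K_{\min}$ and $K_{\max}$ of its sectional curvature. In positive curvature, the model result is the differentiable sphere theorem \cite{BS}. In negative curvature, pinching is tied to nilpotency. Eberlein and Heber \cite{EH} showed that quarter-pinched homogeneous spaces of negative curvature are built from nilpotent groups of step at most two. Belegradek and Kapovitch \cite{BK} showed that if a complete manifold with $-a^2\leq K\leq-1$ has a $k$-step nilpotent fundamental group, then $a\geq k$.

This paper concerns the nilpotent groups themselves. By a \emph{nilmanifold} we mean a connected non-abelian nilpotent Lie group $N$ with a left-invariant metric. Wolf \cite{Wolf} proved that every nilmanifold has $K_{\min}<0<K_{\max}$; see \cite{Milnor}, \cite{CHN} for more on the signs of its curvatures. Hence the \emph{pinching constant} $\pinch$ is a negative number. By compactness, it stays away from $0$ and $-\infty$ in each fixed dimension. Tatsuno \cite{Tatsuno} recently found bounds that do not involve the dimension: every 2-step nilmanifold satisfies
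\begin{equation}\label{eq_tatsuno}
-3\leq\pinch\leq-\frac32 .
\end{equation}
The two ends are attained on the real and complex Heisenberg groups $\Heis_3(\R)$ and $\Heis_3(\CC)$. The proof uses a curvature formula special to step two, and we know of no dimension-free bound in the literature for any higher step.

\begin{question}
Is the pinching constant of a nilmanifold controlled by the step alone? If so, how does it depend on the step?
\end{question}

The interval \eqref{eq_tatsuno} itself does not survive. The 4-dimensional 3-step group has a metric with pinching constant $-\frac75$ and another with pinching constant less than $-3$ (Example \ref{example_dim_4}). Nevertheless, the first question has a positive answer. If $N$ has step $k$, then its commutator subgroup has some step $s$ with $1\leq s\leq\frac k2$, and $s=1$ means that $N$ is metabelian.

\begin{maintheorem}\label{main_bounds}
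Let $N$ be a $k$-step nilmanifold of any dimension, and let $s$ be the step of its commutator subgroup. Then,
\[
-250\,s^3k\;\leq\;\pinch\;\leq\;-\frac{1}{500\,s^2\lceil\log_2k\rceil}.
\]
In particular, $-32k^4\leq\pinch\leq-1/(125k^2\lceil\log_2k\rceil)$.
\end{maintheorem}

For fixed $s$, one bound is linear in $k$ and the other is logarithmic. Both orders are the true ones.

\begin{maintheorem}\label{main_optimality}
Let $s\geq1$ and $k\geq2s$. Among the $k$-step nilmanifolds whose commutator subgroup has step $s$,
\begin{enumerate}
\item there is one with $\pinch\leq-\frac{k-2}{10}$, and
\item if $k$ exceeds an absolute constant, there is one with $\pinch\geq-\frac{250}{\log_2k}$.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}\label{main_all_values}
Every negative real number is the pinching constant of a metabelian nilmanifold.
\end{maincorollary}

\begin{remark}
The numerical constants above are not optimal, and we do not know whether the factors $s^3$ and $s^2$ are needed. Thus, when $s$ is unrestricted, the supremum of $|K_{\min}|/K_{\max}$ over $k$-step nilmanifolds is located only between the orders $k$ and $k^4$. The supremum of $K_{\max}/|K_{\min}|$ is located between the orders $\log k$ and $k^2\log k$.
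\end{remark}

For $k=2$, we prove an exact result that strengthens \eqref{eq_tatsuno}. It is phrased in terms of the invariant
\[
\cC(N)=\frac{3\,\mathrm{scal}}{K_{\min}}-2\geq0
\]
introduced in \cite{Tatsuno}. It is shown there that an $n$-dimensional 2-step nilmanifold has pinching constant $-3$ if
\begin{equation}\label{eq_old_threshold}
\cC(N)<\frac{1}{4n^2(n-1)^2+4(n^2-2)^2}.
\end{equation}
Both \eqref{eq_tatsuno} and this criterion are consequences of a single inequality. Define
\[
\Phi(c)=\begin{cases}
-3&\text{if }0\leq c\leq\frac32,\\[2pt]
-\dfrac{3(3a-1)}{4a^3}&\text{if }c=6a^2\text{ with }\frac12\leq a\leq1,\\[6pt]
-\frac32&\text{if }c\geq6.
\end{cases}
\]
This function is continuous, and it is strictly increasing on $[\frac32,6]$. For $0<a\leq1$, let $N_a$ be the simply connected nilmanifold whose Lie algebra has an orthonormal basis $X_1,\dots,X_4,Z_1,Z_2$ with non-zero brackets
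\begin{equation}\label{eq_N_a}
[X_1,X_3]=Z_1,\qquad[X_2,X_4]=aZ_1,\qquad[X_2,X_3]=aZ_2,\qquad[X_1,X_4]=-aZ_2 .
\end{equation}
As a Lie group, $N_a$ is $\Heis_3(\CC)$. The value $a=1$ gives the Ricci soliton metric.

\begin{maintheorem}\label{main_two_step}
\leavevmode
\begin{enumerate}
\item Every 2-step nilmanifold $N$ satisfies $-3\leq\pinch\leq\Phi(\cC(N))$.
\item If $c\geq0$ and $-3\leq P\leq\Phi(c)$, then some 2-step nilmanifold has $\cC(N)=c$ and $\pinch=P$.
\item Let $N$ be a simply connected 2-step nilmanifold of dimension $n$ with $\cC(N)=6a^2$, where $\frac12<a\leq1$. Then $\pinch=\Phi(\cC(N))$ if and only if $N$ is, up to scaling, isomorphic and isometric to $N_a\times\R^{n-6}$.
\end{enumerate}
\end{maintheorem}

In particular, the threshold \eqref{eq_old_threshold} can be replaced by an absolute constant.

\begin{maincorollary}\label{main_threshold}
If a 2-step nilmanifold has $\cC(N)\leq\frac32$, or equivalently $\mathrm{scal}\geq\frac76K_{\min}$, then $\pinch=-3$. In each dimension $n\geq6$, this is false with any constant larger than $\frac32$.
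\end{maincorollary}

Let us describe the proofs. For Theorem \ref{main_bounds}, we estimate the Lie bracket from a one-sided curvature bound. An upper curvature bound gives an operator inequality for $\ad_Z$, where $Z$ lies in one layer of the lower central series. The inequality passes to the cyclic subspaces of $\ad_Z$. These have dimension at most $k$, and this is how the dimension of $N$ drops out. On such a subspace we take determinants and apply Bernstein's inequality.

A lower curvature bound is handled along the derived series, whose length is only logarithmic in $s$. It controls the whole bracket except the skew-symmetric part of one nilpotent representation. An argument of Kahan \cite{Kahan} bounds that part at the cost of a factor $\log k$, and the part enters the curvature only linearly.

The examples in Theorem \ref{main_optimality} were suggested by the fact that large nilpotent matrices can be close to normal ones; see \cite{Kahan}, and \cite{Hadwin} for Herrero's theorem on this subject. For Theorem \ref{main_two_step}, we start from the same curvature formula as \cite{EH} and \cite{Tatsuno}. We observe that the four vectors appearing in it draw on disjoint sets of structure constants, and we solve the resulting extremal problem exactly.

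\subsubsection*{Organization.}
Section \ref{section_preliminaries} collects curvature formulas and two lemmas on nilpotent operators. The lower bound of Theorem \ref{main_bounds} is proved in Section \ref{section_minimum}. Its upper bound is proved in Section \ref{section_upper}, and Theorem \ref{main_two_step} in Section \ref{section_two_step}. The examples of Section \ref{section_examples} give Theorem \ref{main_optimality} and Corollary \ref{main_all_values}.

\section{Preliminaries}\label{section_preliminaries}

For an operator $D$ on a real or complex inner product space, $\|D\|$ and $\|D\|_{\Fr}$ are the operator and Frobenius norms. We set $D^{\pm}=\frac12(D\pm D^*)$ and $\ii=\sqrt{-1}$. For a bilinear map $\nu$, we write $\|\nu\|$ for the maximum of $|\nu(X,Y)|$ over unit vectors $X,Y$.

\subsection{Sectional Curvature of Left-Invariant Metrics}

Let $\cN$ be the metric Lie algebra of a nilmanifold $N$, and let $\mu=[\cdot,\cdot]$ be its bracket. The Levi-Civita connection gives skew-symmetric operators $\nabla_X$ on $\cN$, and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. For arbitrary $X,Y\in\cN$, put $K(X,Y)=\langle R(X,Y)Y,X\rangle$. This is the sectional curvature when $X,Y$ are orthonormal. Since $K_{\max}>0$, we always have $K(X,Y)\leq K_{\max}|X|^2|Y|^2$. The following formula is standard (see, e.g., \cite[(1)]{CHN}):
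\begin{equation}\label{eq_curv_1}
\begin{split}
K(X,Y)={}&\tfrac14|\ad_X^*Y+\ad_Y^*X|^2-\langle\ad_X^*X,\ad_Y^*Y\rangle-\tfrac34|[X,Y]|^2\\
&-\tfrac12\langle\ad_X^2Y,Y\rangle-\tfrac12\langle\ad_Y^2X,X\rangle .
\end{split}
\end{equation}
Since $\langle[X,Y],\ad_X^*Y+\ad_Y^*X\rangle=\langle\ad_X^2Y,Y\rangle-\langle\ad_Y^2X,X\rangle$, it can be rewritten as
\begin{equation}\label{eq_curv_2}
K(X,Y)=\tfrac14\bigl|[X,Y]+\ad_X^*Y+\ad_Y^*X\bigr|^2-|[X,Y]|^2-\langle\ad_X^2Y,Y\rangle-\langle\ad_X^*X,\ad_Y^*Y\rangle .
\end{equation}

On a Riemannian product, $K(X,Y)=K(X_1,Y_1)+K(X_2,Y_2)$ and $|X_1\wedge Y_1|^2+|X_2\wedge Y_2|^2\leq|X\wedge Y|^2$. Hence, for nilmanifolds $N$ and $N'$,
\begin{equation}\label{eq_product}
\begin{split}
K_{\max}(N\times N')&=\max\{K_{\max}(N),K_{\max}(N')\},\\
K_{\min}(N\times N')&=\min\{K_{\min}(N),K_{\min}(N')\}.
\end{split}
\end{equation}

\subsection{The 2-step Case}

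Suppose that $\cN$ is 2-step nilpotent, with center $\cZ$, and let $\cV=\cZ^\perp$. For $Z\in\cZ$, define the skew-symmetric operator $j(Z)$ on $\cV$ by $\langle j(Z)X,Y\rangle=\langle Z,[X,Y]\rangle$, as in \cite{Eberlein}. Note that $|j(Z)X|\leq\|\mu\||Z||X|$. For $X,X'\in\cV$ and $Z,Z'\in\cZ$, formula \eqref{eq_curv_1} becomes
\begin{equation}\label{eq_curv_two_step}
4K(X+Z,X'+Z')=|j(Z)X'+j(Z')X|^2-3|[X,X']|^2-4\langle j(Z)X,j(Z')X'\rangle .
\end{equation}
Every 2-plane has an orthonormal basis $X+Z$, $X'+Z'$ with $X\perp X'$ and $Z\perp Z'$. To find one, diagonalize the quadratic form $X+Z\mapsto|X|^2$ on the plane. Both facts appear in \cite[pp.~459--460]{EH}.

\begin{lemma}[\cite{Tatsuno}]\label{lemma_two_step}
Let $\cN$ be 2-step nilpotent with $\|\mu\|=1$, and let $\{e_l\}$ be an orthonormal basis. Then,
\[
K_{\min}=-\tfrac34,\qquad K_{\max}\geq\tfrac14,\qquad\sum_{l<m}|[e_l,e_m]|^2=1+\tfrac12\cC(N).
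\]
\end{lemma}

\begin{proof}
We include the short argument. For an orthonormal pair as in \eqref{eq_curv_two_step}, put $\gamma=|X||X'|$ and $\delta=|Z||Z'|$. Then $\gamma+\delta\leq1$, so $4K\geq-3\gamma^2-4\gamma\delta\geq-3$. Choose orthonormal $X,Y\in\cV$ such that $Z=[X,Y]$ is a unit vector. Then $K(X,Y)=-\frac34$ and $K(X,Z)=\frac14$. The last identity follows from $\mathrm{scal}=-\frac12\sum_{l<m}|[e_l,e_m]|^2$; see \cite[(2.5)]{Eberlein}.
\end{proof}

\subsection{Two Lemmas on Nilpotent Operators}

For an operator $D$, define the self-adjoint operator
\begin{equation}\label{eq_Q}
Q(D)=D^*D-(D^-)^*D^-=(D^+)^2+\tfrac12[D^*,D]=\tfrac14\bigl(3D^*D-DD^*+D^2+(D^*)^2\bigr).
\end{equation}

\begin{lemma}\label{lemma_bernstein}
Let $D$ be a nilpotent operator on a Euclidean space of dimension $r\geq1$. If $Q(D)\geq-I$, then $\|D\|^2\leq2r^3(r-1)\leq16(r-1)^4$.
\end{lemma}

We will use Bernstein's inequality: a real trigonometric polynomial $f$ of degree at most $r$ satisfies $\max|f'|\leq r\max|f|$, and hence $\max|f''|\leq r^2\max|f|$ (\cite[Section 5.1]{BE}).

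\begin{proof}
Complexify, and let $\ii\lambda_1,\dots,\ii\lambda_r$ be the eigenvalues of $D^-$. For $\tau\in\R$, put $D_\tau=D-\ii\tau I$. The second expression in \eqref{eq_Q} shows that $Q(D_\tau)=Q(D)$. Therefore,
\[
(D_\tau^-)^*D_\tau^--I\leq D_\tau^*D_\tau .
\]
The left side has the eigenvalues $(\tau-\lambda_l)^2-1$. The right side has determinant $\tau^{2r}$, because $D$ is nilpotent. The determinant is monotone on positive semidefinite operators, so
\begin{equation}\label{eq_determinant}
\prod_{l=1}^r\bigl((\tau-\lambda_l)^2-1\bigr)\leq\tau^{2r}\qquad\text{if $|\tau-\lambda_l|\geq1$ for all $l$.}
\end{equation}

Fix $L>r$, and let $f(\theta)=\prod_l(\cos\theta-L^{-1}\lambda_l\sin\theta)$, so that $f(0)=1$. Let $\theta$ be any point where $|f|$ is maximal. Then $f(\theta)\neq0$ and $f'(\theta)=0$, and Bernstein's inequality gives
\begin{equation}\label{eq_second_derivative}
\sum_{l=1}^r\frac{1+L^{-2}\lambda_l^2}{(\cos\theta-L^{-1}\lambda_l\sin\theta)^2}=-(\log|f|)''(\theta)=-\frac{f''(\theta)}{f(\theta)}\leq r^2 .
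\end{equation}

We claim that $|f(\theta)|\leq1$. This is clear if $\sin\theta=0$. Otherwise put $\tau=L\cot\theta$, so that the $l$-th factor of $f(\theta)$ is $L^{-1}(\tau-\lambda_l)\sin\theta$. By \eqref{eq_second_derivative},
\[
\sum_l(\tau-\lambda_l)^{-2}\leq\eta:=r^2L^{-2}\sin^2\theta<1 .
\]
Thus \eqref{eq_determinant} applies, and its left side is at least $(1-\eta)\prod_l(\tau-\lambda_l)^2$. Multiplying by $(L^{-1}\sin\theta)^{2r}$, we get
\[
(1-\eta)f(\theta)^2\leq\cos^{2r}\theta\leq\cos^2\theta\leq1-\eta .
\]
This proves the claim.

Consequently $|f|$ is maximal at $0$, where \eqref{eq_second_derivative} reads $r+L^{-2}\sum_l\lambda_l^2\leq r^2$. Letting $L\to r$ gives $\|D^-\|_{\Fr}^2\leq r^3(r-1)$. Finally, $\mathrm{tr}\,D^2=0$ implies $\|D\|_{\Fr}^2=2\|D^-\|_{\Fr}^2$.
\end{proof}

The next lemma is a variant of Kahan's inequality \cite{Kahan}, with the order of nilpotency in place of the dimension.

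\begin{lemma}\label{lemma_kahan}
If $D^{2^\ell}=0$ for an integer $\ell\geq0$, then $\|D^-\|\leq\ell\|D^+\|$.
\end{lemma}

\begin{proof}
The case $\ell=0$ is trivial. For $\ell\geq1$, let $E=\ker D^{2^{\ell-1}}$. Relative to $E^\perp\oplus E$, we have $D=\left[\begin{smallmatrix}D_1&0\\F&D_2\end{smallmatrix}\right]$ with $D_1^{2^{\ell-1}}=0$ and $D_2^{2^{\ell-1}}=0$. The operators $D_1^+$, $D_2^+$ and $\frac12F$ are blocks of $D^+$, so their norms are at most $\|D^+\|$. By induction,
\[
\|D^-\|\leq\max\{\|D_1^-\|,\|D_2^-\|\}+\tfrac12\|F\|\leq(\ell-1)\|D^+\|+\|D^+\|.\qedhere
\]
\end{proof}

\section{Minimum of Sectional Curvature}\label{section_minimum}

This section establishes the lower bound of Theorem \ref{main_bounds}.

\begin{theorem}\label{theorem_minimum}
Let $N$ be a $k$-step nilmanifold whose commutator subgroup has step $s$. Then $\|\mu\|^2\leq90s^3kK_{\max}$ and $K_{\min}\geq-250s^3kK_{\max}$.
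\end{theorem}

Scale the metric so that $K_{\max}=1$. Let $\cN^1=\cN$, $\cN^{i+1}=[\cN,\cN^i]$ be the lower central series. For $1\leq i\leq k$, set
\[
\cV_i=\cN^i\cap(\cN^{i+1})^\perp,\qquad b_i=\max\{\|\ad_Z\|\;:\;Z\in\cV_i,\ |Z|=1\}.
\]
Let $Z\in\cV_i$ be a unit vector. For each $X\in\cN$, both $[Z,X]$ and $\ad_X^2Z$ lie in $\cN^{i+1}$, which is orthogonal to $Z$. In particular, $\ad_Z^*Z=0$. So \eqref{eq_curv_2} gives
\begin{equation}\label{eq_layer}
\tfrac14\bigl|\ad_Z^*X-\ad_ZX+\ad_X^*Z\bigr|^2-|\ad_ZX|^2=K(X,Z)\leq|X|^2 .
\end{equation}

\begin{lemma}\label{lemma_higher_layers}
If $2\leq i\leq k$, then $b_i^2\leq16\min\{s,k/i\}^4$.
\end{lemma}

\begin{proof}
Fix unit vectors $Z\in\cV_i$ and $Y\in\cN$. Let $E$ be the span of the vectors $\ad_Z^mY$, $m\geq0$. Put $r=\dim E$ and $D=\ad_Z|_E$.

Since $E\subseteq\R Y+\cN^{i+1}$, we have $[E,E]\subseteq\cN^{i+1}$. Hence $\ad_X^*Z\perp E$ for every $X\in E$. Moreover, the orthogonal projection of $\ad_Z^*X$ to $E$ is $D^*X$. Projecting the first vector in \eqref{eq_layer} to $E$, we obtain $|D^-X|^2-|DX|^2\leq|X|^2$ for all $X\in E$. That is, $Q(D)\geq-I$. By Lemma \ref{lemma_bernstein}, $|[Z,Y]|^2\leq16(r-1)^4$.

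For $m\geq1$, the vector $\ad_Z^mY$ lies in $\cN^{mi+1}$. Since $Z$ and $[Z,Y]$ belong to $\cN^2$, it also lies in the $m$-th term of the lower central series of $\cN^2$. As $\ad_Z^{r-1}Y\neq0$, we conclude that $r-1\leq\min\{s,k/i\}$.
\end{proof}

\begin{lemma}\label{lemma_first_layer}
We have $b_1^2\leq\sum_{i=2}^k(4+3b_i^2)$.
\end{lemma}

\begin{proof}
Let $X\in\cV_1$ and $Z\in\cV_i$ be unit vectors, where $i\geq2$. Then $\ad_Z^*X=0$, because $X\perp\cN^2$. Also, $\langle\ad_ZX,\ad_X^*Z\rangle=-\langle\ad_X^2Z,Z\rangle=0$. Thus \eqref{eq_layer} says that
\[
|\ad_X^*Z|^2\leq4+3|\ad_ZX|^2\leq4+3b_i^2 .
\]
It follows that, for each unit vector $Y$, the $\cV_i$-component of $[X,Y]$ has squared length at most $4+3b_i^2$. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_minimum}]
By Lemma \ref{lemma_higher_layers},
\[
\sum_{i=2}^kb_i^2\leq16\int_0^\infty\min\{s,k/x\}^4\,dx=\tfrac{64}{3}s^3k .
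\]
If $X=\sum X_i$ with $X_i\in\cV_i$, then $\|\ad_X\|\leq\sum b_i|X_i|$. The Cauchy--Schwarz inequality and Lemma \ref{lemma_first_layer} give
\[
\|\mu\|^2\leq\sum_{i=1}^kb_i^2\leq4k+\tfrac{256}{3}s^3k\leq90s^3k .
\]
Dropping the first term of \eqref{eq_curv_1} and estimating the other four, we get $K_{\min}\geq-\frac{11}{4}\|\mu\|^2\geq-250s^3k$.
\end{proof}

\section{Maximum of Sectional Curvature}\label{section_maximum}

\subsection{Proof of Theorem \ref{main_bounds}}\label{section_upper}

In view of Theorem \ref{theorem_minimum} and $s\leq\frac k2$, it remains to prove the following.

\begin{theorem}\label{theorem_maximum}
Let $N$ be a $k$-step nilmanifold whose commutator subgroup has step $s$. Then $K_{\max}\leq500s^2\lceil\log_2k\rceil\,|K_{\min}|$.
\end{theorem}

\begin{setting}\label{setting_derived}
Scale the metric so that $K_{\min}=-1$, and put $\ell=\lceil\log_2k\rceil\geq1$. Let $\cH_0=\cN$, $\cH_{i+1}=[\cH_i,\cH_i]$ be the derived series, and let $d\geq1$ be the last index with $\cH_d\neq0$. Put $\cM_i=\cH_i^\perp$ and $\cB_i=\cH_i\cap\cH_{i+1}^\perp$, and let $P_i$ be the orthogonal projection to $\cB_i$. For $1\leq i\leq d$, define
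\[
A_i=\max\tfrac12\langle[X,Y],Z\rangle,\qquad T_i=\max\langle[X,Z],Z\rangle,\qquad u_i=\sqrt{1+A_i^2},
\]
where the maxima are taken over unit vectors $X,Y\in\cM_i$ and $Z\in\cH_i$.
\end{setting}

Each $\cH_i$ is an ideal. Replacing $X$ by $-X$ shows that $T_i$ is the maximum of $\|(\ad_X|_{\cH_i})^+\|$ over unit vectors $X\in\cM_i$. The ideal $\cH_d$ lies in the $2^{d-1}$-th term of the lower central series of $\cH_1$, so $2^d\leq2s$.

\subsubsection{Strategy}
The numbers $A_i$ and $T_i$ measure the two O'Neill tensors of the foliation of $N$ by the cosets of $\exp\cH_i$. Step 1 bounds $T_i$ in terms of $A_i$; it is an algebraic form of the Riccati comparison for Riemannian submersions. Step 2 bounds $A_{i+1}$ in terms of $A_i$ and $T_i$; it amounts to the formulas of O'Neill and Gauss. See \cite{GW} for this background, which the proofs below do not require. Step 3 converts these bounds into a bound for $R$.

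\subsubsection{Step 1: the bound for $T_i$}

\begin{lemma}\label{lemma_T}
For $1\leq i\leq d$, we have $T_i\leq u_i$.
\end{lemma}

\begin{proof}
Let the unit vectors $X\in\cM_i$ and $Z\in\cH_i$ realize $T_i$, and put $D=\ad_X|_{\cH_i}$. Maximality in $Z$ gives $D^+Z=T_iZ$. Maximality in $X$ shows that the linear form $Y\mapsto\langle[Y,Z],Z\rangle=-\langle Y,\ad_Z^*Z\rangle$ vanishes on $\cM_i\cap X^\perp$. Since $\cH_i$ is an ideal, $\ad_X^*X$ lies in $\cM_i\cap X^\perp$, and $\ad_Z^*X=0$. In particular, $\langle\ad_X^*X,\ad_Z^*Z\rangle=0$.

Write $\ad_X^*Z=D^*Z+W$ with $W\in\cM_i$. Then $|W|\leq2A_i$. Furthermore,
\[
|DZ|^2+\langle D^2Z,Z\rangle=2\langle DZ,D^+Z\rangle=2T_i^2 .
\]
By \eqref{eq_curv_2}, we have $-1\leq K(X,Z)=\frac14|2T_iZ+W|^2-2T_i^2\leq A_i^2-T_i^2$.
\end{proof}

\subsubsection{Step 2: induction along the derived series}

\begin{lemma}\label{lemma_A}
For $1\leq i\leq d$, we have $A_i\leq2^i$ and $T_i\leq2^i$.
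\end{lemma}

\begin{proof}
Put $T_0=0$. Let $0\leq i\leq d$, and let $X,Y\in\cB_i$ be unit vectors. Since $[\cH_i,\cH_i]\perp\cB_i$, the vector $\ad_X^*Y+\ad_Y^*X$ lies in $\cM_i$. Its inner product with $W\in\cM_i$ is $-2\langle(\ad_W|_{\cH_i})^+X,Y\rangle$, so its length is at most $2T_i$. Taking $Y=X$ gives $|\ad_X^*X|\leq T_i$.

The last two terms of \eqref{eq_curv_1} vanish for $X,Y\in\cB_i$. So for orthonormal $X,Y\in\cB_i$ we get $-1\leq2T_i^2-\frac34|[X,Y]|^2$. For $i=0$, this gives $A_1^2\leq\frac13$. For $i\geq1$, Lemma \ref{lemma_T} and $u_i\geq1$ give
\begin{equation}\label{eq_same_block}
\tfrac12|[X,Y]|\leq u_i|X||Y|\qquad\text{for all }X,Y\in\cB_i .
\end{equation}

Let $1\leq i<d$, and let $Z\in\cH_{i+1}$ be a unit vector. Consider the skew-symmetric form $\omega(X,Y)=\frac12\langle[X,Y],Z\rangle$ on $\cM_{i+1}=\cM_i\oplus\cB_i$. Its norm is at most $A_i$ on $\cM_i\times\cM_i$, and at most $u_i$ on $\cB_i\times\cB_i$ by \eqref{eq_same_block}. If $X\in\cM_i$ and $Y\in\cB_i$, then $\langle[X,Z],Y\rangle=0$, so $\omega(X,Y)=\langle(\ad_X|_{\cH_i})^+Y,Z\rangle$. Thus its norm on $\cM_i\times\cB_i$ is at most $T_i$.

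All four blocks of $\omega$ have norm at most $u_i$, so $\|\omega\|\leq2u_i$. Therefore $A_{i+1}\leq2u_i$, that is, $u_{i+1}^2\leq1+4u_i^2$. Since $u_1^2\leq\frac43$, induction gives $u_i^2\leq4^i-1$.
\end{proof}

\subsubsection{Step 3: the bound for the curvature tensor}

Define $\rho(X)=\sum_{i=0}^dP_i\,\ad_XP_i$. Under the identifications $\cB_i\cong\cH_i/\cH_{i+1}$, this is the representation of $\cN$ induced by $\ad$. Hence $\rho([X,Y])=[\rho(X),\rho(Y)]$ and $\rho(X)^k=0$. The $i$-th block of $\rho(X)$ depends only on the $\cM_i$-component of $X$; in particular, the block with $i=0$ vanishes. Lemmas \ref{lemma_A} and \ref{lemma_kahan} now give
\begin{equation}\label{eq_rho}
\|\rho(X)^+\|\leq2^d|X|\leq2s|X|,\qquad\|\rho(X)^-\|\leq2s\ell|X| .
\end{equation}

\begin{lemma}\label{lemma_Gamma}
Let $\Gamma_X=\nabla_X-\rho(X)^-$. Then $\|\Gamma_X\|\leq11s|X|$ and $\|\mu\|\leq11s\ell$.
\end{lemma}

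\begin{proof}
Put $\nu(X,Y)=\Gamma_XY-\Gamma_YX=[X,Y]-\rho(X)^-Y+\rho(Y)^-X$. Note that $P_0\nu=0$. Fix $1\leq i\leq d$ and unit vectors $X,Y$, and let $X',Y'$ be their $\cM_i$-components. Then $P_i[X,Y]=P_i[X',Y']+\rho(X')P_iY-\rho(Y')P_iX$, and so
\[
P_i\nu(X,Y)=P_i[X',Y']+\rho(X')^+P_iY-\rho(Y')^+P_iX .
\]
The length of this vector is at most $2A_i+T_i(|X'||P_iY|+|P_iX||Y'|)\leq2A_i+T_i\leq3\cdot2^i$. Hence $\|\nu\|^2\leq12\cdot4^d\leq48s^2$, and $\|\nu\|\leq7s$. By \eqref{eq_rho}, $\|\mu\|\leq7s+4s\ell\leq11s\ell$.

Each $\Gamma_X$ is skew-symmetric, so
\[
2\langle\Gamma_XY,Z\rangle=\langle\nu(X,Y),Z\rangle-\langle\nu(Y,Z),X\rangle+\langle\nu(Z,X),Y\rangle .
\]
Thus $\|\Gamma_X\|\leq\frac32\|\nu\||X|\leq11s|X|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_maximum}]
The skew-symmetric part of the identity $\rho([X,Y])=[\rho(X),\rho(Y)]$ is
\[
\rho([X,Y])^-=[\rho(X)^+,\rho(Y)^+]+[\rho(X)^-,\rho(Y)^-].
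\]
When we substitute $\nabla_X=\rho(X)^-+\Gamma_X$ in the definition of $R$, the term quadratic in $\rho^-$ therefore cancels:
\[
R(X,Y)=-[\rho(X)^+,\rho(Y)^+]+[\rho(X)^-,\Gamma_Y]+[\Gamma_X,\rho(Y)^-]+[\Gamma_X,\Gamma_Y]-\Gamma_{[X,Y]} .
\]
For unit vectors $X,Y$, it follows from \eqref{eq_rho} and Lemma \ref{lemma_Gamma} that
\[
\|R(X,Y)\|\leq(8+44\ell+44\ell+242+121\ell)s^2\leq500s^2\ell .
\]
This proves Theorem \ref{theorem_maximum}, and with it Theorem \ref{main_bounds}.
\end{proof}

\subsection{Proof of Theorem \ref{main_two_step} and Corollary \ref{main_threshold}}\label{section_two_step}

We first solve the scalar extremal problem. For $a\in[\frac12,1]$, put $t_a=\frac{a}{3a-1}$. The map $a\mapsto t_a$ is a decreasing involution of $[\frac12,1]$.

\begin{lemma}\label{lemma_scalar}
Let $a,t\in[\frac12,1]$ and $\xi,\eta\in[0,1]$. Then,
\[
\bigl(t\xi+(1-t)\eta\bigr)^2+2t(1-t)(1+3a^2-\xi^2-\eta^2)\leq\frac{4a^3}{3a-1}.
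\]
Equality holds at $(t,\xi,\eta)=(t_a,1,a)$. If $a>\frac12$, then equality forces $t=t_a$ and $\eta=a\xi$. If $\frac12<a<1$, it also forces $\xi=1$.
\end{lemma}

\begin{proof}
Put $g(t)=\frac{2t^3}{3t-1}+6a^2t(1-t)$. Comparing the coefficients of $1,\xi^2,\xi\eta,\eta^2$, one sees that the left side equals
\[
g(t)-\frac{2t(2t-1)^2}{3t-1}(1-\xi^2)-(1-t)(3t-1)\Bigl(\eta-\frac{t\xi}{3t-1}\Bigr)^2 .
\]
Both subtracted terms are nonnegative. Since $g'(t)=6(2t-1)\bigl(\frac{t^2}{(3t-1)^2}-a^2\bigr)$, the only maximum point of $g$ on $[\frac12,1]$ is $t_a$, and $g(t_a)=\frac{4a^3}{3a-1}$. The statements on equality follow, because $\frac{t_a}{3t_a-1}=a$, while $t_a<1$ for $a>\frac12$ and $t_a>\frac12$ for $a<1$.
\end{proof}

\begin{proof}[Proof of item 1 of Theorem \ref{main_two_step}]
Scale so that $\|\mu\|=1$. By Lemma \ref{lemma_two_step}, the pinching constant is $-3/(4K_{\max})\geq-3$. There is nothing more to prove if $4K_{\max}=1$, so assume $4K_{\max}>1$.

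Take an orthonormal basis $X+Z$, $X'+Z'$ of a plane of curvature $K_{\max}$, with $X\perp X'$ and $Z\perp Z'$. Put $\alpha=|Z||X'|$ and $\beta=|X||Z'|$, so that $\alpha+\beta\leq1$. Exchanging the two basis vectors if necessary, we assume $\alpha\geq\beta$. If $\beta=0$, then \eqref{eq_curv_two_step} gives $4K_{\max}\leq1$. Hence $\beta>0$, and $X,X',Z,Z'$ are all non-zero. Let $x,y,z,w$ be their normalizations, in this order.

Set $p=j(z)y$ and $q=j(w)x$. Let $v$ and $v'$ be the components of $j(z)x$ and $-j(w)y$, respectively, that are orthogonal to $x$ and $y$. The four vectors $p,q,v,v'$ have length at most $1$. The remaining components of $j(z)x$ and $j(w)y$ are multiples of $y$ and of $x$, respectively, so $-\langle j(z)x,j(w)y\rangle=\langle v,v'\rangle$. Put $t=\frac{\alpha}{\alpha+\beta}\in[\frac12,1)$. By \eqref{eq_curv_two_step},
\begin{equation}\label{eq_chain}
\begin{split}
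4K_{\max}&=|\alpha p+\beta q|^2+4\alpha\beta\langle v,v'\rangle-3|[X,X']|^2\\
&\leq|tp+(1-t)q|^2+4t(1-t)\langle v,v'\rangle\\
&\leq\bigl(t|p|+(1-t)|q|\bigr)^2+2t(1-t)(|v|^2+|v'|^2).
\end{split}
\end{equation}
For the first inequality, we dropped the bracket term and divided the remaining positive quantity by $(\alpha+\beta)^2\leq1$. The last line is at most $2$, which settles the case $\cC(N)\geq6$.

Now suppose that $\cC(N)\leq6$, and let $a=\max\{\frac12,\sqrt{\cC(N)/6}\}$. Extend $x,y$ to an orthonormal basis $\{e_l\}$ of $\cV$. In the sum $\sum_{l<m}\langle[e_l,e_m],z\rangle^2$, the pairs containing $y$ contribute $|p|^2$, and the pairs containing $x$ but not $y$ contribute $|v|^2$. In the corresponding sum for $w$, the pairs containing $x$ contribute $|q|^2$, and the pairs containing $y$ but not $x$ contribute $|v'|^2$. As $z\perp w$, Lemma \ref{lemma_two_step} gives
\begin{equation}\label{eq_frobenius}
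|p|^2+|q|^2+|v|^2+|v'|^2\leq1+\tfrac12\cC(N)\leq1+3a^2 .
\end{equation}
Insert this in \eqref{eq_chain}, and apply Lemma \ref{lemma_scalar} with $\xi=|p|$ and $\eta=|q|$. We obtain $4K_{\max}\leq\frac{4a^3}{3a-1}$, which is the desired bound.
\end{proof}

\begin{lemma}\label{lemma_N_a}
Let $\frac12\leq a\leq1$. Then $N_a$ has $\|\mu\|=1$, $\cC(N_a)=6a^2$, and $\pinch=\Phi(6a^2)$.
\end{lemma}

\begin{proof}
Let $\mu_a$ be the bracket \eqref{eq_N_a}, which makes sense for $a=0$ as well. Identify $X_1,X_2,X_3,X_4$ with $(1,0),(\ii,0),(0,1),(0,-\ii)\in\CC^2$, and $Z_1,Z_2$ with $1,\ii\in\CC$. Then $\mu_1$ is the complex determinant, so $\|\mu_1\|=1$. Clearly $\|\mu_0\|=1$. Since $\mu_a=(1-a)\mu_0+a\mu_1$ and $[X_1,X_3]=Z_1$, we have $\|\mu_a\|=1$. Lemma \ref{lemma_two_step} then gives $\cC(N_a)=6a^2$.

Let $t=t_a$. By \eqref{eq_curv_two_step}, the plane spanned by $\sqrt{1-t}\,X_2+\sqrt t\,Z_1$ and $\sqrt t\,X_1+\sqrt{1-t}\,Z_2$ has
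\[
4K=\bigl(t+(1-t)a\bigr)^2+4t(1-t)a^2=\frac{4a^3}{3a-1}.
\]
So the upper bound of item 1 is attained.
\end{proof}

\begin{proof}[Proof of items 2 and 3 of Theorem \ref{main_two_step}]
For item 2, we begin with a nilmanifold that has $\|\mu\|=1$, pinching constant $P$, and $\cC\leq c$. If $P=-3$, take $\Heis_3(\R)$, which has $\cC=0$. Otherwise take $N_a$, where $a\in(\frac12,1]$ solves $\Phi(6a^2)=P$; here $6a^2\leq c$, because $\Phi$ is strictly increasing on $[\frac32,6]$.

A copy of $\Heis_3(\R)$ with bracket of norm $\lambda\in(0,1]$ has curvature in $[-\frac34\lambda^2,\frac14\lambda^2]$. By \eqref{eq_product} and Lemma \ref{lemma_two_step}, taking the product with it preserves $K_{\min}$ and $K_{\max}$ and adds $2\lambda^2$ to $\cC$. Finitely many such factors bring $\cC$ to $c$.

In item 3, one direction is Lemma \ref{lemma_N_a}. For the other, scale so that $\|\mu\|=1$, and assume that $4K_{\max}=\frac{4a^3}{3a-1}$. This number exceeds $1$, so the proof of item 1 applies, with equality in \eqref{eq_chain}, in \eqref{eq_frobenius}, and in Lemma \ref{lemma_scalar}. Hence $[x,y]=0$, $v=v'$, $t=t_a$, and $q=ap$.

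If $a<1$, then $|p|=1$ by Lemma \ref{lemma_scalar}. If $a=1$, then $|p|=1$ because the four terms in \eqref{eq_frobenius} add up to $4$. In both cases, equality in \eqref{eq_frobenius} gives $|v|=a$.

Since $[x,y]=0$, we have $j(z)x=v$ and $j(w)y=-v$, and $p$ is orthogonal to $x$ and $y$. Since $|j(z)y|=1\geq\|j(z)\|$, we have $j(z)^*j(z)y=y$, and so $\langle p,v\rangle=\langle y,x\rangle=0$. Therefore
\[
(X_1,X_2,X_3,X_4,Z_1,Z_2)=(y,\,x,\,p,\,v/a,\,z,\,w)
\]
is an orthonormal system, and it has the four structure constants $1,a,a,-a$ listed in \eqref{eq_N_a}. Their squares add up to $1+3a^2=1+\frac12\cC(N)$. Complete the system to an orthonormal basis of $\cN$. By Lemma \ref{lemma_two_step}, all other structure constants vanish. Thus $\cN$ is the metric Lie algebra of $N_a\times\R^{n-6}$.
\end{proof}

Corollary \ref{main_threshold} follows from item 1 and from the examples $N_a\times\R^{n-6}$ with $a$ slightly larger than $\frac12$.

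\section{Examples of Higher Step}\label{section_examples}

\subsection{Almost Abelian Groups}

Let $D\neq0$ be a nilpotent operator on a Euclidean space $E$. Let $N(D)$ be the simply connected nilmanifold with Lie algebra $\R X_0\oplus E$, where $X_0$ is a unit vector orthogonal to the abelian ideal $E$ and $[X_0,v]=Dv$. It is metabelian, and its step is the least $k$ with $D^k=0$. We write $\lambda_{\min}$ and $\lambda_{\max}$ for the extreme eigenvalues of a self-adjoint operator.

\begin{lemma}\label{lemma_almost_abelian}
The nilmanifold $N(D)$ has
\begin{align*}
K_{\min}&=-\lambda_{\max}(Q(D))\leq-\|D^+\|^2,\\
K_{\max}&=\max\bigl\{-\lambda_{\min}(Q(D)),\ -\lambda_{\min}(D^+)\lambda_{\max}(D^+)\bigr\}.
\end{align*}
\end{lemma}

\begin{proof}
For orthonormal $v,w\in E$, formula \eqref{eq_curv_1} gives
\[
K(X_0,v)=-\langle Q(D)v,v\rangle,\qquad K(v,w)=\langle D^+v,w\rangle^2-\langle D^+v,v\rangle\langle D^+w,w\rangle .
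\]
Every 2-plane has an orthonormal basis $v$, $\cos\theta\,X_0+\sin\theta\,w$ with $v,w$ as above. The map fixing $X_0$ and equal to $-I$ on $E$ is an isometric automorphism, so $\langle R(X_0,v)v,w\rangle=0$. Hence the curvature of the plane is $\cos^2\theta\,K(X_0,v)+\sin^2\theta\,K(v,w)$.

The number $-K(v,w)$ is the determinant of the compression of $D^+$ to the span of $v,w$. The eigenvalues of this compression lie in $[\lambda_{\min}(D^+),\lambda_{\max}(D^+)]$, and this interval contains $0$ because $\mathrm{tr}\,D^+=0$. Thus
\[
-\|D^+\|^2\leq K(v,w)\leq-\lambda_{\min}(D^+)\lambda_{\max}(D^+),
\]
and the upper bound is attained at eigenvectors. Finally, if $v$ is a unit vector with $D^+v=\sigma v$, then $\langle Q(D)v,v\rangle=\sigma^2$. So $\lambda_{\max}(Q(D))\geq\|D^+\|^2$.
\end{proof}

\begin{example}\label{example_dim_4}
The following two matrices define left-invariant metrics on the 4-dimensional 3-step group:
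\[
D_1=\begin{bmatrix}0&0&0\\\sqrt2&0&0\\0&\sqrt3&0\end{bmatrix},\qquad
D_2=\begin{bmatrix}0&0&0\\3&0&0\\2&2&0\end{bmatrix}.
\]
By \eqref{eq_Q},
\[
4Q(D_1)=\begin{bmatrix}6&0&\sqrt6\\0&7&0\\\sqrt6&0&-3\end{bmatrix},\qquad
4Q(D_2)=\begin{bmatrix}39&12&6\\12&3&-6\\6&-6&-8\end{bmatrix}.
\]
The eigenvalues of $4Q(D_1)$ are $7$ and $\frac12(3\pm\sqrt{105})$, and those of $2D_1^+$ are $0$ and $\pm\sqrt5$. So $N(D_1)$ has pinching constant $-\frac75>-\frac32$.

The eigenvalues of $2D_2^+$ are $-3$ and $\frac12(3\pm\sqrt{41})$. The matrix $4Q(D_2)+14I$ has leading principal minors $53$, $757$, $1158$, so it is positive definite. Hence $4K_{\max}=\frac32(3+\sqrt{41})<14.2$. The upper left $2\times2$ block of $4Q(D_2)$ gives $-4K_{\min}\geq21+\sqrt{468}>42.6$. So $N(D_2)$ has pinching constant less than $-3$.
\end{example}

\subsection{Nilmanifolds with Little Positive Curvature}

\begin{proposition}\label{proposition_linear}
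Let $k\geq2$, and let $D$ be the $k\times k$ matrix with $D_{pq}=p/q$ for $p<q$ and $D_{pq}=0$ otherwise. Then $N(D)$ has step $k$, and $\pinch\leq-\frac{k-2}{10}$.
\end{proposition}

\begin{proof}
The step is $k$ because all entries $D_{p,p+1}$ are non-zero. Let $\mathbf 1=(1,\dots,1)$. Then $\langle D\mathbf1,\mathbf1\rangle=\frac14k(k-1)$, so $\|D^+\|\geq\frac{k-1}{4}$. By Lemma \ref{lemma_almost_abelian}, $K_{\min}\leq-\frac{(k-1)^2}{16}$.

The matrix $2D^++I$ has the entries $\min\{p^2,q^2\}/(pq)$. It is the Gram matrix of the functions $p^{-1}\chi_{[0,p^2]}$ in $L^2(\R)$, so it is positive semidefinite, and its trace is $k$. Hence the eigenvalues of $D^+$ lie in $[-\frac12,\frac{k-1}{2}]$, and $-\lambda_{\min}(D^+)\lambda_{\max}(D^+)\leq\frac{k-1}{4}$.

For $p\leq q$, we compute
\begin{align*}
3(D^*D)_{pq}&=\frac{3}{pq}\sum_{l<p}l^2=\frac{p^2}{q}-\frac{3p-1}{2q},\\
(DD^*)_{pq}&=pq\sum_{l=q+1}^k\frac1{l^2}=p-\frac{pq}{k}-\epsilon_{pq},\qquad\epsilon_{pq}=pq\sum_{l=q+1}^k\frac{1}{l^2(l-1)},\\
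\bigl(D^2+(D^*)^2\bigr)_{pq}&=p-\frac{p^2}{q}-D_{pq}.
\end{align*}
Here $0\leq\epsilon_{pq}\leq\frac12$, since $\frac{2}{l^2(l-1)}\leq\frac1{(l-1)^2}-\frac1{l^2}$. By \eqref{eq_Q},
\[
\Bigl|4Q(D)_{pq}-\frac{pq}{k}\Bigr|=\Bigl|\epsilon_{pq}-\frac{3p-1}{2q}-D_{pq}\Bigr|\leq\frac52 .
\]
By symmetry, the bound $\frac52$ holds for all $p,q$. The matrix $(pq/k)$ is positive semidefinite, so $Q(D)\geq-\frac58kI$. Lemma \ref{lemma_almost_abelian} now gives $K_{\max}\leq\frac58k$. Therefore $\pinch\leq-\frac{(k-1)^2}{10k}\leq-\frac{k-2}{10}$.
\end{proof}

\subsection{Nilmanifolds with Little Negative Curvature}

We regard a Hermitian space as a Euclidean space by taking the real part of the inner product. This changes neither adjoints nor operator norms. Let $J_m$ be the shift on $\CC^m$, so that $J_me_p=e_{p+1}$ for $p<m$ and $J_me_m=0$. For $0\leq x\leq1$, put
\[
G_m(x)=\ii\sum_{l\geq1}\frac{x^l}{l}J_m^l .
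\]
The Toeplitz matrices $G_m(1)$ are the classical examples for which the logarithm in Kahan's inequality is needed. Their self-commutators stay bounded, so we will have to couple several matrices $G_m(x)$ to produce large curvature.

\begin{lemma}\label{lemma_toeplitz}
The matrix $G=G_m(x)$ satisfies $\|G^+\|\leq\frac\pi2$ and $\|[G^*,G]\|\leq\pi^2$.
\end{lemma}

\begin{proof}
By continuity, we may assume $x<1$. Let $U$ be the unitary shift $e_p\mapsto e_{p+1}$ on $\ell^2(\mathbb Z)$, and let $M=-\ii\log(I-xU)$. This operator is normal, and $\|M^+\|\leq\frac\pi2$ because $|\arg(1-x\zeta)|\leq\frac\pi2$ for $|\zeta|=1$.

Let $P_<$, $P$, $P_>$ be the projections to the coordinates $p<1$, $1\leq p\leq m$, $p>m$, respectively. Then $G=PMP$. Since $M$ is lower triangular,
\[
B:=(I-P)MP=2P_>M^+P,\qquad C:=(I-P)M^*P=2P_<M^+P .
\]
Both have norm at most $\pi$. Compressing $M^*M=MM^*$ gives $[G^*,G]=C^*C-B^*B$, which is a difference of two operators lying between $0$ and $\pi^2I$.
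\end{proof}

\begin{proposition}\label{proposition_logarithmic}
For each integer $n>46$, there is a nilpotent operator $D$ such that $N(D)$ has step at most $32^n$, $K_{\min}\geq-23$, and $K_{\max}\geq\frac n2-23$. In particular, $\pinch\geq-\frac{46}{n-46}$.
\end{proposition}

\begin{proof}
Let $m=16^n$ and $v=m^{-1/2}(1,\dots,1)\in\CC^m$. For every $l\geq1$, the vectors $J_m^lv-v$ and $(J_m^*)^lv-v$ have length at most $l/\sqrt m$. For $1\leq p\leq n$, put $x_p=1-e^{-p}$. Then $\sum_{l\geq1}x_p^l/l=p$ and $\sum_{l\geq1}x_p^l\leq e^p$. Since $e^p/\sqrt m\leq(e/4)^n\leq\frac1n$, we get
\[
|G_m(x_p)v-\ii pv|\leq\tfrac1n,\qquad|G_m(x_p)^*v+\ii pv|\leq\tfrac1n .
\]
On $E=(\CC^m)^n$, let $G=\mathrm{diag}(G_m(x_1),\dots,G_m(x_n))$. Define an isometric embedding $W:\CC^n\to E$ by $W(c_1,\dots,c_n)=(c_1v,\dots,c_nv)$, and let $\Lambda=\mathrm{diag}(1,\dots,n)$. The estimates above say that
\begin{equation}\label{eq_intertwine}
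\|GW-\ii W\Lambda\|\leq\tfrac1n,\qquad\|G^*W+\ii W\Lambda\|\leq\tfrac1n .
\end{equation}

Let $F=-G_n(1)$. Its non-zero entries are $F_{pq}=-\ii/(p-q)$ for $p>q$, and $\|F\|\leq n$. Define
\[
D=G+WFW^* .
\]
This is a strictly lower triangular matrix of size $nm\leq32^n$, so $D^{32^n}=0$. By Lemma \ref{lemma_toeplitz}, $\|D^+\|\leq\pi$. With $H=[G^*,WFW^*]$, we have
\[
[D^*,D]=[G^*,G]+W[F^*,F]W^*+H+H^* ,
\]
and the first two terms have norm at most $\pi^2$ each.

By \eqref{eq_intertwine}, $\|H-W(-\ii[\Lambda,F])W^*\|\leq\frac2n\|F\|\leq2$. The matrix $-\ii[\Lambda,F]$ has the entry $-1$ everywhere below the diagonal and $0$ elsewhere. Adding its adjoint gives $I-\mathbf1\mathbf1^*$, where $\mathbf 1=(1,\dots,1)\in\CC^n$. Moreover, $W\mathbf1\mathbf1^*W^*=n\Pi$, where $\Pi$ is the orthogonal projection to the complex line through $W\mathbf1$. Hence $\|[D^*,D]+n\Pi\|\leq2\pi^2+5$. By \eqref{eq_Q},
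\[
\bigl\|Q(D)+\tfrac n2\Pi\bigr\|\leq\pi^2+\tfrac12(2\pi^2+5)<23 .
\]
So $\lambda_{\max}(Q(D))\leq23$ and $\lambda_{\min}(Q(D))\leq23-\frac n2$. Now apply Lemma \ref{lemma_almost_abelian}.
\end{proof}

\subsection{Proof of Theorem \ref{main_optimality} and Corollary \ref{main_all_values}}

Let $(N,g)$ and $(N',g')$ be nilmanifolds. By \eqref{eq_product}, the pinching constant of $(N\times N',g+\lambda g')$ is continuous in $\lambda>0$. It equals that of $N$ for large $\lambda$, and that of $N'$ for small $\lambda$. Propositions \ref{proposition_linear} and \ref{proposition_logarithmic} provide metabelian nilmanifolds with pinching constants tending to $-\infty$ and to $0$. Corollary \ref{main_all_values} follows from the intermediate value theorem.

For Theorem \ref{main_optimality}, note that the group of unipotent upper triangular matrices of size $2s+1$ has step $2s$, and its commutator subgroup has step $s$. Let $N'$ be the product of this group with the $k$-step group of Proposition \ref{proposition_linear}, equipped with any left-invariant metric. If $N$ is metabelian of step at most $k$, then $N\times N'$ has step $k$ and its commutator subgroup has step $s$. For large $\lambda$, it has the same pinching constant as $N$.

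For item 1, take $N$ from Proposition \ref{proposition_linear}. For item 2, take $N$ from Proposition \ref{proposition_logarithmic} with $n=\lfloor\frac15\log_2k\rfloor$. When $k$ is large enough, $n>46$ and
\[
\frac{46}{n-46}\leq\frac{230}{\log_2k-235}\leq\frac{250}{\log_2k}.
\]
This proves Theorem \ref{main_optimality}. \qed

\end{document}
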